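\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\post}[1]{\left\langle #1\right\rangle}
\newcommand{\dup}{d_{\mathrm c}^{\mathrm{upper}}}
\newcommand{\dlow}{d_{\mathrm c}^{\mathrm{lower}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\olap}{overlap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Thresholds for community detection in sparse networks\\
without small subgraph conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Banks, Moore, Neeman and
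Netrapalli on the information-theoretic threshold of the symmetric stochastic
block model with $q$ groups, average degree $d$ and second eigenvalue $\lambda$.
Their lower bound says that when
\[
d\lambda^2<\frac{2\log(q-1)}{q-1},
\]
the groups cannot be detected and the model is mutually contiguous with the \ER\
graph. We deduce both conclusions from one exponential moment bound on the
correlation between two samples from the posterior. For contiguity, we reveal the
vertices one at a time and show that the expected logarithm of a regularized
likelihood ratio obeys a linear recursive inequality. This replaces small subgraph
conditioning, the Poisson limit of the cycle counts, and the exact evaluation of
the second moment. An induction on $q$ replaces the Achlioptas--Naor optimization
over stochastic matrices. The proof covers the whole range of $\lambda$, including
planted coloring.
\end{abstract}

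\section{Introduction}

In the stochastic block model (SBM), each vertex of a graph carries a hidden label,
and two vertices are joined with a probability that depends on their labels. When
the average degree is constant, there are two basic questions. Can we find a
labelling correlated with the hidden one? And can we tell the graph apart from an
\ER\ graph of the same density? Banks, Moore, Neeman and Netrapalli~\cite{BMNN16}
gave an explicit degree above which both answers are yes, and another below which
both are no. The purpose of this paper is to prove their theorem more simply.

\subsection{Second moments, contiguity, and short cycles}

Most of the work in~\cite{BMNN16} goes into the lower bound. A bounded second
moment of the likelihood ratio shows that events which are rare in the \ER\ graph
are rare in the block model. For the converse, the likelihood ratio must also stay
away from zero. They obtain this by small subgraph
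conditioning~\cite{RW92,Jan95}, which needs the joint limit law of the cycle counts
in both models and the exact limit of the second moment. That limit in turn needs a
central limit theorem, a uniform integrability estimate, and the optimization
theorem of Achlioptas and Naor~\cite{AN05}. Non-detectability takes a further
second moment calculation, with some labels pinned.

Later work extends contiguity up to the true detectability threshold, first in the
disassortative case~\cite{CEJKK18} and then for all positive connection
probabilities~\cite{MSS24}. These proofs also use small subgraph conditioning. The
shorter second moment arguments of~\cite{BMVVX18,PWBM16}, for related matrix models,
give contiguity in one direction only.

\subsection{Our contribution}

We show that an $O(1)$ second moment bound, with a little room in the exponent, is
enough for the whole lower bound. We never count cycles or evaluate the limit of a
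moment, and the only outside tools are textbook inequalities. The main new step is
Lemma~\ref{lem:vertex}, which says that adding a vertex very rarely makes the
likelihood ratio collapse, even when the edges are hard constraints.

Several of the ideas have precedents. Conditioning on typical group sizes, and the
union bound behind the upper bound, come from~\cite{BMNN16}. Phrasing that union
bound through the maximum likelihood follows~\cite{BMVVX18}; see also~\cite{WX18}.
The link between non-detectability and the correlation of two posterior samples
appears in~\cite{MSS24}. Sub-Gaussian estimates were used to bound second moments
in~\cite{PWBM16}. The entropy inequality of Lemma~\ref{lem:entropy} is known, and we
only supply a short proof. It is implicit in~\cite[proof of Theorem~7]{AN05}, it
gives the critical temperature of the mean-field Potts model~\cite{EW90}, and its
constant also occurs in~\cite{PWBM16} for group synchronization.

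In the Sherrington--Kirkpatrick model, Talagrand~\cite[Chapter~2]{Tal03} bounds the
lower tail of the partition function using an overlap estimate and Gaussian
concentration; see~\cite[Appendix~A]{HLY26} for a recent inverse moment bound of
this kind. Comets and Neveu~\cite{CN95} treat the same partition function as a
martingale. Our argument is a sparse counterpart of these, built on vertex
exposure, and its last step is modelled on Novikov's criterion in stochastic
calculus~\cite[\S3.5]{KS91}.

\section{Definitions and results}

Fix $q\ge2$, $d>0$ and $-\frac1{q-1}\le\lambda\le1$. For $a,b\in[q]$ let
$K(a,b)=q\ind_{\{a=b\}}-1$. Under the block model $\P_n$, we draw $\sigma\in[q]^n$
uniformly, and then put each pair $uv$ into the graph $G$ independently with
probability
\[
\frac dn\bigl(1+\lambda K(\sigma_u,\sigma_v)\bigr).
\]
Thus $c_{\mathrm{in}}=d(1+(q-1)\lambda)$ and $c_{\mathrm{out}}=d(1-\lambda)$ in the
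notation of~\cite{BMNN16}. Let $\Q_n$ be the law of $G(n,d/n)$. Throughout, $n$ is
large and $0\log0=0$. The positive constants $c$ and $C$, and those implicit in
$O(\cdot)$, depend only on $q,d,\lambda$ and may change from line to line. We write
$|\cdot|$ for the Euclidean and Frobenius norms.

For two labellings $\sigma,\tau$, let $N_{ij}=|\sigma^{-1}(i)\cap\tau^{-1}(j)|$ and
\[
\olap(\sigma,\tau)=\frac1n\max_\rho\sum_{i=1}^q
\Bigl(N_{i\rho(i)}-\frac1n|\sigma^{-1}(i)|\,|\tau^{-1}(\rho(i))|\Bigr),
\]
where $\rho$ ranges over permutations of $[q]$.

\begin{definition}
The model is \emph{detectable} if, for some $\delta>0$, some estimator
$\mathcal A(G)\in[q]^n$ has
$\lim_n\P_n(\olap(\sigma,\mathcal A(G))>\delta)>0$.
\end{definition}

\begin{definition}
The two models are \emph{asymptotically orthogonal} if some sets of graphs $A_n$
have $\P_n(A_n)\to0$ and $\Q_n(A_n)\to1$. They are \emph{contiguous} if
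$\P_n(A_n)\to0$ and $\Q_n(A_n)\to0$ are equivalent for all sets of graphs $A_n$.
\end{definition}

Here is the main theorem of~\cite{BMNN16}. When $\lambda=0$, both thresholds are
read as $+\infty$.

\begin{theorem}\label{thm:main}
Let
\begin{align*}
\dup&=\frac{2q\log q}
{(1+(q-1)\lambda)\log(1+(q-1)\lambda)+(q-1)(1-\lambda)\log(1-\lambda)},\\
\dlow&=\frac{2\log(q-1)}{(q-1)\lambda^2}.
\end{align*}
For $d>\dup$, the block model is detectable and asymptotically orthogonal to
$\Q_n$. For $d<\dlow$, it is not detectable and is contiguous with $\Q_n$.
\end{theorem}

Our proof of the lower bound gives a slightly larger constant. Set $\kappa_2=1$ and
\[
\kappa_q=\frac{2(q-1)\log(q-1)}{q(q-2)}\qquad(q\ge3).
\]

\begin{theorem}\label{thm:lower}
If $d\lambda^2<\kappa_q$ and $\lambda\ne-1$, then $\P_n$ and $\Q_n$ are contiguous,
and $\olap(\sigma,\mathcal A(G))\to0$ in $\P_n$-probability for every estimator
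$\mathcal A$.
\end{theorem}

The value $\lambda=-1$ occurs only for $q=2$. It has to be excluded, since the block
model then has no triangles.

To state the estimate behind Theorem~\ref{thm:lower}, put $s=d/(n-d)$, and let
$\xi_{uv}$ be $1$ if $uv$ is an edge and $-s$ otherwise. Under $\Q_n$ these
variables are independent, with mean $0$ and variance $s$. For $0\le t\le n$, let
$G_t$ be the subgraph induced on $[t]$. For $\sigma\in[q]^t$, the likelihood ratios
of $G_t$ with and without the labels are
\[
\ell_t(\sigma)=\frac{\P_n(G_t\mid\sigma)}{\Q_n(G_t)}
=\prod_{u<v\le t}\bigl(1+\lambda K(\sigma_u,\sigma_v)\xi_{uv}\bigr),
\qquad
L_t=\frac{\P_n(G_t)}{\Q_n(G_t)}=\E_\sigma\,\ell_t(\sigma).
\]
Here and below, an expectation indexed by labels or labellings is a uniform average.
The posterior law of $\sigma\in[q]^t$ given $G_t$ is proportional to
$\ell_t(\sigma)$; if $L_t=0$ we take it to be uniform. We write $\post{\cdot}_t$ for
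the average over two independent samples $\sigma,\tau$ from this law.

As a matrix, $K=q\Pi$, where $\Pi$ is the orthogonal projection onto vectors with sum
zero. We measure the correlation of $\sigma,\tau\in[q]^t$ by
\begin{equation}\label{eq:S}
S(\sigma,\tau)=\sum_{u,v\le t}K(\sigma_u,\sigma_v)K(\tau_u,\tau_v)
=\tr(N^{\top}KNK)=q^2|\Pi N\Pi|^2,
\qquad R=1+\frac Sn .
\end{equation}
Note that $1\le R\le q^2n$. Since the terms of $S$ with $u=v$ are positive,
\begin{equation}\label{eq:pair}
\E_{\Q_n}\ell_t(\sigma)\ell_t(\tau)
=\prod_{u<v\le t}\bigl(1+s\lambda^2K(\sigma_u,\sigma_v)K(\tau_u,\tau_v)\bigr)
\le e^{s\lambda^2S(\sigma,\tau)/2}.
\end{equation}

\begin{proposition}\label{prop:moment}
If $d\lambda^2<\kappa_q$, there is a constant $\eta>0$ such that
$U_t:=\post{e^{2\eta R}}_t^{1/2}$ satisfies
\[
\E_{\P_n}U_t=\E_{\Q_n}[L_tU_t]\le C\qquad\text{for all }0\le t\le n .
\]
\end{proposition}

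\subsection{Outline of the paper}

Section~\ref{sec:upper} contains the upper bound. Section~\ref{sec:lower} reduces the
lower bound to Theorem~\ref{thm:lower} and proves the entropy inequality that
produces $\kappa_q$. Proposition~\ref{prop:moment} is proved in
Section~\ref{sec:moment}, and Theorem~\ref{thm:lower} in Section~\ref{sec:proof}.

\subsection{Outline of the proofs}

Both bounds rest on~\eqref{eq:pair}. Above $\dup$, the planted labelling has
likelihood ratio exponentially larger than $q^n$. Markov's inequality shows that no
labelling does as well in the \ER\ graph. Together with~\eqref{eq:pair}, it also shows
that no labelling with small $S$ does as well in the block model.

When $d\lambda^2<\kappa_q$, we average~\eqref{eq:pair} over $\tau$. The rows of $N$
are independent and sub-Gaussian, so a Gaussian integral gives
Proposition~\ref{prop:moment}. Non-detectability follows by Cauchy--Schwarz.

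For contiguity we follow the martingale $L_t$. Each step multiplies it by a factor of
mean $1$ and variance $O(\post R_t/n)$. Proposition~\ref{prop:moment} says, roughly,
that $\post R_t\le C(1+\log(1/L_t))$ when $L_t$ is small. So each step multiplies a
bound on the mean of $\log(1/L_t)$ by $1+O(1/n)$, and $n$ steps leave it bounded. This
reasoning fails if the factor is close to zero. Lemma~\ref{lem:vertex} shows that this
is so rare that adding $n^{-1/2}$ to $L_t$ repairs the argument.

\subsection{Conclusions and future work}

At $\lambda=-1/(q-1)$ with $q\ge3$, Theorem~\ref{thm:lower} implies that $G(n,d/n)$ is
$q$-colorable with high probability for $d<2(q-1)\log(q-1)$. This recovers the
colorability bound of~\cite{AN05} without the sharp threshold theorem used there.

We do not reprove the other results of~\cite{BMNN16}, such as the criterion for
non-symmetric models or the limiting value of the second moment. Unlike small subgraph
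conditioning, our method does not identify the limit law of $L_n$. It would be
interesting to adapt it to random regular graphs, where the edges at a new vertex
depend on those already revealed.

\section{The likelihood of good labellings: Proof of the upper bound in
Theorem~\ref{thm:main}}\label{sec:upper}

Call $\sigma\in[q]^n$ \emph{balanced} if each group has size within $n^{2/3}$ of $n/q$.
By Chebyshev's inequality, the planted labelling is balanced with high probability.
Suppose that $d>\dup$, and define $\gamma>0$ by
\[
\frac{d}{\dup}\log q=\log q+3\gamma .
\]
Call $\tau\in[q]^n$ \emph{good} if $\ell_n(\tau)\ge q^ne^{2\gamma n}$.

\subsection{Distinguishability}

Under $\Q_n$ each $\ell_n(\tau)$ has mean $1$. By Markov's inequality and a union bound,
a good labelling exists with probability at most $e^{-2\gamma n}$.

Under $\P_n$, condition on a balanced planted labelling $\sigma$. Then
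$\log\ell_n(\sigma)$ is a sum of independent terms, one for each pair $uv$. With
$w=1+\lambda K(\sigma_u,\sigma_v)$, this term has mean
$\frac dn(w\log w-w+1)+O(n^{-2})$ and variance $O(1/n)$. A fraction $1/q+o(1)$ of the
pairs have $w=1+(q-1)\lambda$, and the rest have $w=1-\lambda$. In particular the
average of $w$ is $1+o(1)$. So $\log\ell_n(\sigma)$ has mean
$n(d/\dup)\log q+o(n)$ and variance $O(n)$. By Chebyshev's inequality, $\sigma$ is good
with high probability. This proves asymptotic orthogonality.

\subsection{Good labellings have positive overlap}

We first compare the overlap with $S$.

\begin{lemma}\label{lem:overlap}
Uniformly over balanced $\sigma$ and all $\tau\in[q]^n$,
\[
c\,\frac{\sqrt{S(\sigma,\tau)}}n-o(1)\le\olap(\sigma,\tau)
\le\frac{\sqrt{S(\sigma,\tau)}}n+o(1).
\]
\end{lemma}

\begin{proof}
Let $x,y$ be the vectors of group sizes of $\sigma,\tau$, and let $B=N-xy^{\top}/n$.
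The rows and columns of $B$ sum to zero, so
$B=\Pi B\Pi=\Pi N\Pi-(\Pi x)(\Pi y)^{\top}/n$. Since $|\Pi x|=o(n)$ and $|\Pi y|\le n$,
we get $|B|=\sqrt S/q+o(n)$.

Now $n\olap(\sigma,\tau)=\max_\rho\sum_kB_{k\rho(k)}\le q|B|$. In the other direction,
the average of $\sum_kB_{k\rho(k)}$ over permutations with $\rho(i)=j$ is
$B_{ij}+B_{ij}/(q-1)$. Since the entries of $B$ sum to zero, the largest is at least
$\sum_{i,j}|B_{ij}|/(2q^2)\ge|B|/(2q^2)$.
\end{proof}

Given the planted labelling $\sigma$, the mean of $\ell_n(\tau)$ is
$\E_{\Q_n}\ell_n(\sigma)\ell_n(\tau)$. So Markov's inequality and~\eqref{eq:pair} give
\[
\P_n(\tau\text{ is good}\mid\sigma)\le q^{-n}e^{-2\gamma n+s\lambda^2S(\sigma,\tau)/2}.
\]
By a union bound, with probability at least $1-e^{-\gamma n}$ every good $\tau$ has
$s\lambda^2S(\sigma,\tau)>2\gamma n$, and hence $S(\sigma,\tau)\ge cn^2$. Let
$\mathcal A(G)$ be a maximizer of $\ell_n$. It is good whenever $\sigma$ is. By
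Lemma~\ref{lem:overlap}, its overlap with $\sigma$ exceeds a positive constant with high
probability, so the model is detectable.\qed

\section{The constant $\kappa_q$: Proof of the lower bound in
Theorem~\ref{thm:main}}\label{sec:lower}

Since $(q-1)^2>q(q-2)$, we have $\kappa_q>2\log(q-1)/(q-1)$. Thus $d<\dlow$ implies
$d\lambda^2<\kappa_q$. It also implies $\lambda\ne-1$, as otherwise $q=2$ and
$\dlow=0$. The lower bound therefore follows from Theorem~\ref{thm:lower}.

The constant $\kappa_q$ enters through the next lemma. Note that $\kappa_q$ is the
value of $h/\sinh h$ at $h=\log(q-1)$, so it decreases with $q$ and is at most $1$. Let
$\pi$ be the uniform distribution on $[q]$, and let
$D(p,\tilde p)=\sum_ip_i\log(p_i/\tilde p_i)$.

\begin{lemma}\label{lem:entropy}
Every distribution $p$ on $[q]$ satisfies $D(p,\pi)\ge\frac12q\kappa_q|p-\pi|^2$.
\end{lemma}

\begin{proof}
Order the entries so that $p=(x,(1-x)p')$, where $x\ge1/q$ and $p'$ is a distribution
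on $q-1$ points. Let $\pi'$ be uniform on those points, and let $D_2$ be the divergence
of $(x,1-x)$ from $(1/q,1-1/q)$. Then
\[
D(p,\pi)=D_2+(1-x)D(p',\pi'),\qquad
|p-\pi|^2=\frac q{q-1}\Bigl(x-\frac1q\Bigr)^2+(1-x)^2|p'-\pi'|^2 .
\]
We compare these sums term by term. The second terms vanish if $q=2$. For $q\ge3$ they
satisfy the required inequality by induction, because
$(q-1)\kappa_{q-1}\ge(1-x)q\kappa_q$.

For the first terms we need a two-point inequality of Hoeffding~\cite{Hoe63}, which can
be proved as follows. Put $y=1-2x$, $y_0=1-2/q$ and
\[
F(y)=\frac{(1+y)\log(1+y)+(1-y)\log(1-y)}2=\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)} .
\]
The series is a convex function of $y^2$. Hence $F(y)-F(y_0)\ge m(y^2-y_0^2)$, where
$m=F'(y_0)/(2y_0)=\log(q-1)/(4y_0)$, or $m=1/2$ if $q=2$. Therefore
\[
D_2=F(y)-F(y_0)-F'(y_0)(y-y_0)\ge m(y-y_0)^2
=\frac{q\kappa_q}2\cdot\frac q{q-1}\Bigl(x-\frac1q\Bigr)^2.\qedhere
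\]
\end{proof}

We use the lemma in its dual form. Let $e_1,\dots,e_q$ be the standard basis of
$\mathbb R^q$. Given $h\in\mathbb R^q$, take $p_a$ proportional to $\exp(h_a)$. Then
\begin{equation}\label{eq:subgaussian}
\log\E_a\exp\bigl(h\cdot(e_a-\pi)\bigr)=h\cdot(p-\pi)-D(p,\pi)
\le\frac{|h|^2}{2q\kappa_q}.
\end{equation}

\section{The second moment bound: Proof of
Proposition~\ref{prop:moment}}\label{sec:moment}

Choose $\alpha>1$ and $\beta>d\lambda^2$ with $\alpha\beta<\kappa_q$. Let $\Omega$ be
the set of $\sigma\in[q]^t$ in which every group has at most $\alpha n/q$ vertices. By
the Chernoff bound, there is a constant $c_1>0$ such that, for all $t\le n$, a uniform
$\sigma$ lies outside $\Omega$ with probability at most $qe^{-c_1n}$. Choose $\eta>0$
with
\[
d\lambda^2+4\eta<\beta\qquad\text{and}\qquad2\eta q^2\le c_1 .
\]

Fix $\sigma\in\Omega$ and let $\tau$ be uniform. The rows of $N\Pi$ are the independent
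vectors $Z_i=\sum_{v:\sigma_v=i}(e_{\tau_v}-\pi)$, and $S\le q^2\sum_i|Z_i|^2$
by~\eqref{eq:S}. If $g$ is a standard Gaussian vector in $\mathbb R^q$,
then~\eqref{eq:subgaussian} gives
\[
\E_\tau\exp\Bigl(\frac{\beta q^2|Z_i|^2}{2n}\Bigr)
=\E_g\E_\tau\exp\bigl(q\sqrt{\beta/n}\;g\cdot Z_i\bigr)
\le\E_g\exp\Bigl(\frac{\alpha\beta|g|^2}{2\kappa_q}\Bigr)
=\Bigl(1-\frac{\alpha\beta}{\kappa_q}\Bigr)^{-q/2}.
\]
Multiplying over $i$, we get $\E_\tau e^{\beta S/(2n)}\le C$. Since $ns\to d$, it follows
from~\eqref{eq:pair} that
\begin{equation}\label{eq:second}
\E_{\Q_n}\Bigl[L_t^2\post{\ind_{\{\sigma\in\Omega\}}e^{2\eta R}}_t\Bigr]
=\E_{\sigma,\tau}\Bigl[\ind_{\{\sigma\in\Omega\}}e^{2\eta R}\,
\E_{\Q_n}\ell_t(\sigma)\ell_t(\tau)\Bigr]\le C .
\end{equation}
Finally, $R\le q^2n$ implies
\[
U_t\le\post{\ind_{\{\sigma\in\Omega\}}e^{2\eta R}}_t^{1/2}
+e^{\eta q^2n}\post{\ind_{\{\sigma\notin\Omega\}}}_t^{1/2}.
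\]
We take expectations under $\P_n$ and apply Jensen's inequality to each term. The first
contributes at most the square root of~\eqref{eq:second}. The second contributes at most
$e^{\eta q^2n}\,\P_n(\sigma\notin\Omega)^{1/2}\le\sqrt q$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:proof}

By Jensen's inequality and the bounds $1\le R^3\le Ce^{2\eta R}$,
\begin{equation}\label{eq:RU}
\post R_t\le\eta^{-1}\log U_t
\qquad\text{and}\qquad
\post R_t\le\langle R^{3/2}\rangle_t\le CU_t .
\end{equation}

\subsection{Non-distinguishability}

In this subsection $\E$ denotes expectation under $\Q_n$. Fix $t<n$, and for
$\mu\in\{\lambda,1\}$ define
\[
Y_\mu=\post{\E_a\prod_{v\le t}\bigl(1+\mu K(a,\sigma_v)\xi_{v,t+1}\bigr)}_t .
\]
Every factor is nonnegative, so $Y_\mu\ge0$, and $\E[Y_\mu\mid G_t]=1$. Reading $a$ as
the label of vertex $t+1$, we see that
\[
L_{t+1}=L_tY_\lambda .
\]
The variable $Y_1$ serves as a comparison. We will show that $Y_\lambda$ is very close to
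$1-\lambda^2+\lambda^2Y_1$, which is at least $1-\lambda^2$.

\begin{lemma}\label{lem:vertex}
We have $\Var(Y_\lambda\mid G_t)\le C\post R_t/n$. If $|\lambda|<1$ and
$c_0=(1-\lambda^2)/2$, then also
\[
\Q_n(Y_\lambda<c_0\mid G_t)\le Cn^{-3/2}U_t .
\]
\end{lemma}

\begin{proof}
Condition on $G_t$. For $\mu,\nu\in\{\lambda,1\}$, independence of the new edges gives
\[
\E Y_\mu Y_\nu=\post{\E_{a,b}\prod_{v\le t}(1+\mu\nu y_v)}_t,
\qquad y_v=sK(a,\sigma_v)K(b,\tau_v)=O(1/n).
\]
Put $X=\sum_vy_v$, $V=\sum_vy_v^2$ and $r=\sqrt{R/n}$, so that $n^{-1/2}\le r\le q$.
Since $\E_aK(a,i)=0$ and $\E_aK(a,i)K(a,j)=K(i,j)$, we have
\[
\E_{a,b}X=0,\qquad\E_{a,b}X^2=s^2S=O(r^2).
\]
There are only $q^2$ pairs $(a,b)$, so $X=O(r)$ for each of them. Also $V=O(r^2)$ and
$\sum_v|y_v|^3=O(r^3)$. For $|z|\le1$, Taylor expansion now gives
\[
\prod_{v\le t}(1+zy_v)=\exp\Bigl(zX-\frac{z^2}2V+O(r^3)\Bigr)
=1+zX+\frac{z^2}2(X^2-V)+O(r^3).
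\]
Taking $z=\mu\nu$ and averaging, we obtain
\[
\Cov(Y_\mu,Y_\nu)=\mu^2\nu^2\,\Gamma+O\bigl(\post{r^3}_t\bigr),
\qquad\Gamma=\tfrac12\post{\E_{a,b}(X^2-V)}_t=O\bigl(\post{r^2}_t\bigr).
\]
The case $\mu=\nu=\lambda$ is the first claim. In the variance of
$Y_\lambda-\lambda^2Y_1$ the main terms cancel, and~\eqref{eq:RU} gives
\[
\Var(Y_\lambda-\lambda^2Y_1)
=(\lambda^4-2\lambda^4+\lambda^4)\Gamma+O\bigl(\post{r^3}_t\bigr)\le Cn^{-3/2}U_t .
\]
The variable $Y_\lambda-\lambda^2Y_1$ has mean $2c_0$ and is at most $Y_\lambda$. So the
second claim follows from Chebyshev's inequality.
\end{proof}

\paragraph{Events that are rare under $\Q_n$ are rare under $\P_n$.}
Using $y\log y\le y(y-1)$, then Lemma~\ref{lem:vertex}, \eqref{eq:RU} and
Proposition~\ref{prop:moment}, we get
\[
\E[L_{t+1}\log L_{t+1}]-\E[L_t\log L_t]=\E[L_tY_\lambda\log Y_\lambda]
\le\E[L_t\Var(Y_\lambda\mid G_t)]\le\frac Cn .
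\]
Since $L_0=1$, it follows that $\E[L_n\log L_n]\le C$. So the densities $L_n$ are
uniformly integrable, and $\Q_n(A_n)\to0$ implies $\P_n(A_n)=\E[L_n\ind_{A_n}]\to0$.

\paragraph{Events that are rare under $\P_n$ are rare under $\Q_n$.}
Put $\varepsilon=n^{-1/2}$, $M_t=L_t+\varepsilon$ and $f_t=\E\log(1/M_t)$. It is enough
to prove that
\begin{equation}\label{eq:goal}
f_n\le C .
\end{equation}
Indeed, the nonnegative variable $M_n+\log(1/M_n)$ then has bounded mean. For any
$0<\delta<1$, Markov's inequality gives
\[
\Q_n(A_n)\le\Q_n(M_n\le\delta)+\frac{\E[M_n\ind_{A_n}]}\delta
\le\frac C{\log(1/\delta)}+\frac{\P_n(A_n)+\varepsilon}\delta .
\]
If $\P_n(A_n)\to0$, we let $n\to\infty$ and then $\delta\to0$ to get $\Q_n(A_n)\to0$.

\begin{proof}[Proof of~\eqref{eq:goal} for $|\lambda|<1$]
Write $M_{t+1}=M_t(1+x)$, where $x=\theta(Y_\lambda-1)$ and $\theta=L_t/M_t\in[0,1)$. If
$Y_\lambda\ge c_0$, then $1+x\ge c_0$. Otherwise $x^2\le\theta$ and $1+x\ge1-\theta$, so
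that $x^2/(1+x)\le L_t/\varepsilon$. Hence
\[
-\log(1+x)\le-x+\frac{x^2}{1+x}
\le-x+\frac\theta{c_0}(Y_\lambda-1)^2+\frac{L_t}\varepsilon\ind_{\{Y_\lambda<c_0\}} .
\]
Since $\E x=0$, Lemma~\ref{lem:vertex} and the first bound in~\eqref{eq:RU} give
\[
f_{t+1}-f_t\le\frac Cn\,\E[\theta\log U_t]+\frac Cn\,\E[L_tU_t].
\]
By the weighted AM--GM inequality,
\[
\theta\log U_t+\log M_t=\log(M_tU_t^\theta)\le M_tU_t^\theta
\le M_t(1-\theta+\theta U_t)=\varepsilon+L_tU_t .
\]
Thus $\E[\theta\log U_t]\le f_t+1+\E[L_tU_t]$. By Proposition~\ref{prop:moment}, there are
positive constants $C_1,C_2$ such that
\[
f_{t+1}+C_2\le\Bigl(1+\frac{C_1}n\Bigr)(f_t+C_2)\qquad\text{for all }t<n .
\]
As $f_0\le0$, we conclude that $f_n\le e^{C_1}C_2$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:goal} for $\lambda=1$]
Here $d<\kappa_q\le1$, so the graph is subcritical and we can argue directly. Suppose
that $G$ has $k$ components and $m$ edges, and that $W$ pairs of vertices are joined by a
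path. Counting paths gives $\E W\le n\sum_{j\ge1}d^j\le Cn$.

Let $\E'$ be the average over the $q^k$ labellings that are constant on components. Then
$\E'K(\sigma_u,\sigma_v)$ is $q-1$ if $u$ and $v$ are joined by a path, and $0$ otherwise.
Using $k+m\ge n$, Jensen's inequality and $\log(1-sK)=-sK+O(n^{-2})$, we find
\[
L_n=q^{k+m-n}\,\E'\prod_{uv\notin E(G)}\bigl(1-sK(\sigma_u,\sigma_v)\bigr)
\ge e^{-sqW-C}.
\]
Therefore $f_n\le sq\,\E W+C=O(1)$.
\end{proof}

This completes the proof of contiguity.

\subsection{Non-detectability}

Fix $G$ and any labelling $\hat\sigma\in[q]^n$. By Cauchy--Schwarz and~\eqref{eq:RU},
\begin{align*}
\E_{\P_n}[S(\sigma,\hat\sigma)\mid G]
&=\sum_{u,v}\post{K(\sigma_u,\sigma_v)}_nK(\hat\sigma_u,\hat\sigma_v)\\
&\le qn\Bigl(\sum_{u,v}\post{K(\sigma_u,\sigma_v)}_n^2\Bigr)^{1/2}
=qn\post S_n^{1/2}\le Cn^{3/2}U_n .
\end{align*}
By Proposition~\ref{prop:moment}, every estimator $\mathcal A$, randomized or not,
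therefore has $\E_{\P_n}S(\sigma,\mathcal A(G))\le Cn^{3/2}=o(n^2)$. Since $\sigma$ is
balanced with high probability, Lemma~\ref{lem:overlap} shows that
$\olap(\sigma,\mathcal A(G))\to0$ in probability. This proves Theorem~\ref{thm:lower},
and with it Theorem~\ref{thm:main}.\qed

\end{document}
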